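\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Bounds for Intermittent Random Search\\ in Two and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study intermittent search in the model of Guinard and Korman. A searcher moves at unit speed on a torus of volume $n$, in straight steps of uniformly random direction, and can detect a target only between steps. Guinard and Korman showed that in the plane the \emph{Cauchy walk}, whose step lengths follow the inverse-square law, finds every connected target of diameter $D\ge1$ in expected time $O(\log^3 n)\cdot n/D$. Neither the true size of this overhead nor the best step distribution was known. We prove that the smallest overhead achievable by any step distribution is $\bigl(\frac1{4\pi}+o(1)\bigr)\ln^2 n$, and that the Cauchy walk achieves it. Every distribution that achieves it obeys the inverse-square law at almost all scales. Replacing independent step lengths by an arbitrary schedule gains at most a factor of $4+o(1)$. The results extend, with explicit constants, to every fixed dimension $d\ge2$.

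The lower bounds rest on two budgets. The searcher's travel time has to be shared among logarithmically many scales, and the progress made in each step has to be paid for out of the squared norm of the survival density. The matching upper bound is an energy estimate that depends on the target only through its shadow.
\end{abstract}

\section{Introduction}

In 1999, Viswanathan, Buldyrev, Havlin, da Luz, Raposo, and Stanley~\cite{Vis} argued that a forager looking for sparse, revisitable targets does best with a \emph{L\'evy walk} of exponent two. In a L\'evy walk of exponent $\mu$, each step has a uniformly random direction and a length $\ell$ whose density decays like $\ell^{-\mu}$. The walk with $\mu=2$ is called the \emph{Cauchy walk}. The suggestion that animals move in this way because it is optimal is known as the L\'evy foraging hypothesis.

In two and more dimensions the mathematical basis of the hypothesis is disputed. Levernier, Textor, B\'enichou, and Voituriez~\cite{Lev} argued that the exponent two is not generically optimal in the original model; see~\cite{Bul,Car} for responses. Tzou and Tzou~\cite{Tzo} gave a counterexample in a narrow capture model. Moreover, the best power law need not be the best distribution. In some settings a tuned walk with two length scales beats the L\'evy walks~\cite{Cam}.

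The case for the Cauchy walk is stronger in \emph{intermittent} search, where nothing can be detected during a relocation (see the survey~\cite{Ben}). In one dimension, Lomholt, Koren, Metzler, and Klafter~\cite{Lom} found L\'evy relocations to be advantageous, and Guinard and Korman~\cite{GK20} determined, up to logarithmic factors, the best cover time of a cycle with a given number of step lengths.

The work closest to ours is a second paper of Guinard and Korman~\cite{GK21}, on a two-dimensional torus of area $n$. A searcher that can steer and detects continuously needs time $\Theta(n/D)$ to find a connected target of diameter $D\ge1$. They call the ratio between a walk's expected detection time and $n/D$ its \emph{overrun}. They proved that the intermittent Cauchy walk has overrun $O(\log^3 n)$ for all sizes and shapes at once, whereas every other fixed exponent is inefficient for either small or large targets. They also observed that the overrun in simulations appears much smaller than their bound. Stromieri, Natale, and Korman~\cite{SNK} recently extended the near-optimality of the Cauchy walk to three dimensions, with area in place of diameter.

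Two questions remain. What is the true overrun of the Cauchy walk? And can another distribution, not necessarily a power law, do better? To our knowledge, even a constant overrun had not been ruled out.

\subsection{Results}

We answer both questions in every fixed dimension $d\ge2$. Let the torus have side $L$ and volume $n=L^d$. We measure a target by its \emph{shadow} $\Delta$, the largest $(d-1)$-dimensional volume of a projection of the region from which it can be seen. A connected planar target of diameter $D$ has $\Delta=D+2$.

We show that the Cauchy walk finds every target, connected or not, in expected time at most
\[
 c_d\cdot\frac n\Delta\cdot\ln L\cdot\Bigl(\frac{\ln\Delta}{d-1}+O(1)\Bigr)
\]
(Theorem~\ref{thm:upper}). The constant is explicit, with $c_2=1/\pi$ and $c_3=4/\pi^2$. Conversely, \emph{every} step-length distribution needs time
\[
 (c_d-o(1))\cdot\frac n\Delta\cdot\ln^2D
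\]
to find a flat disc of diameter $D\to\infty$, even if it is tuned to $D$ (Theorem~\ref{thm:lower}). In the plane this target is a line segment. So the optimal worst-case overrun is $(c_d+o(1))\ln^2L$, and the Cauchy walk attains it, including the leading constant.

The optimum is essentially unique. A walk that attains it must, at almost every scale $x$, spend asymptotically the same fraction of its time on steps of length between $x$ and $\lambda x$ as the Cauchy walk does. This holds for every fixed $\lambda>1$ (Theorem~\ref{thm:unique}).

Memory in the choice of lengths helps little. The lower bound holds with $c_d/4$ in place of $c_d$ for every random sequence of lengths that is independent of the directions. This includes deterministic schedules and composite walks that switch among any number of modes. It does not include searchers whose directions are correlated.

Finally, suppose that the target is a convex body of known shape and unknown size. The optimal overrun of a random walk is then of order $\log n$, and the Cauchy walk again attains the optimal constant (Theorem~\ref{thm:shape}). For round targets in the plane the value is $(\frac14+o(1))\ln n$.

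\subsection{The Proof Technique}

A step of length $\ell$ costs time $\ell$, and per unit of time it is most effective at scale $\ell$. Every walk therefore defines a probability density $B$ on logarithmic scales, which records how it spends its time. To find a flat target it has to be effective at all scales from $1$ to $D$. Roughly, scale $e^u$ contributes $1/B(u)$ to the overrun. The total is at least $\ln^2D$, with equality only for uniform $B$, and the Cauchy walk makes $B$ nearly uniform. We make this precise with a family of test functions in the classical variational principle for hitting times~\cite[Ch.~3]{AF}.

That principle is not available when the step length follows a schedule. For this case we introduce a second budget, the squared norm of the density of a searcher that has not yet found the target. This budget never grows, and each step reduces it in proportion to the square of the progress made. Charging progress to a shrinking budget and closing the estimate with the Cauchy--Schwarz inequality is the accounting used by Dietzfelbinger and Woelfel~\cite{DW} in their lower bound for greedy routing. Their budget is probability mass on step sizes. The inequality that governs ours is standard in the study of mixing times; see, e.g.,~\cite{Fill}.

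Section~\ref{sec:budget} proves the general bounds on hitting times. Section~\ref{sec:lower} applies them to obtain the lower bounds and uniqueness. Section~\ref{sec:upper} analyzes the Cauchy walk, and Section~\ref{sec:shape} treats targets of known shape.

The letters $c,C$ denote positive constants that may change from line to line. They and the constants in $O(\cdot)$ depend only on $d$, unless we say otherwise.

\section{The Survival Budget}\label{sec:budget}

Fix a probability space, and write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of its real $L^2$ space. Let $X_0,X_1,\dots$ be a Markov chain on this space, with $X_0$ distributed according to the underlying measure. Step $k$ has its own transition operator $P_k$, which we assume to be self-adjoint. Its \emph{energy form}
\[
 \cE_k(g)=\ip{g}{(I-P_k)g}
\]
is nonnegative. For a measurable set $A$ let $\sigma=\min\{k\ge0: X_k\in A\}$.

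\subsection{The main inequality}

\begin{theorem}\label{thm:budget}
Suppose that $I+P_k\succeq\omega I$ for some $\omega>0$ and all $k$, and that $\sigma<\infty$ almost surely. If $g$ takes values in $[0,1]$ and vanishes on $A$, then
\[
 \E\sum_{k=1}^{\sigma}\cE_k(g)\ \ge\ \frac{4\omega}{9}\,\ip g1^3 .
\]
\end{theorem}

Let $u_k$ be the density of $X_k$ on the event $\{\sigma>k\}$. By self-adjointness, $u_0=\mathbf 1_{A^c}$ and $u_k=\mathbf 1_{A^c}P_ku_{k-1}$. Define
\[
 a_k=\ip{u_k}{g},\qquad b_k=\|u_k\|^2 .
\]
We regard $a_k$ as the work that remains and $b_k$ as the budget. The next lemma gives the price of progress.

\begin{lemma}\label{lem:step}
For all $k\ge1$ we have $b_k\le b_{k-1}$ and
\[
 \omega\,(a_{k-1}-a_k)^2\le\cE_k(g)\,(b_{k-1}-b_k).
\]
\end{lemma}

\begin{proof}
Write $u=u_{k-1}$ and $P=P_k$. As $g$ vanishes on $A$, we have $a_k=\ip{Pu}{g}$, so $a_{k-1}-a_k=\ip{u}{(I-P)g}$. The Cauchy--Schwarz inequality for the form $\cE_k$ gives
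\[
 (a_{k-1}-a_k)^2\le\cE_k(g)\,\cE_k(u).
\]
On the spectrum of $P$ we have $1-x^2\ge\omega(1-x)$. Hence
\[
 b_{k-1}-b_k\ge\|u\|^2-\|Pu\|^2=\ip{u}{(I-P^2)u}\ge\omega\,\cE_k(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
We have $a_0=\ip g1$ and $0\le a_k\le\Pr(\sigma>k)\to0$. By convexity, $\frac23(x^{3/2}-y^{3/2})\le\sqrt x\,|x-y|$ for all $x,y\ge0$. Telescoping, and then applying Lemma~\ref{lem:step} and the Cauchy--Schwarz inequality, we get
\[
 \frac23\,a_0^{3/2}
 \le\sum_{k\ge1}\sqrt{a_{k-1}}\,|a_{k-1}-a_k|
 \le\Bigl(\frac1\omega\sum_{k\ge1}a_{k-1}\cE_k(g)\Bigr)^{1/2}
    \Bigl(\sum_{k\ge1}(b_{k-1}-b_k)\Bigr)^{1/2}.
\]
The last sum is at most $b_0\le1$. Since $a_{k-1}\le\Pr(\sigma\ge k)$, the theorem follows.
\end{proof}

\subsection{The homogeneous case}

If all steps have the same operator $P$, with form $\cE$, there is a sharper bound and a converse. Both are classical~\cite[Ch.~3]{AF}. We include a proof because our state space is not finite.

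\begin{lemma}\label{lem:var}
Suppose that $P_k=P$ for all $k$.
\begin{itemize}
\item[(a)] If $\E\sigma<\infty$ and $g\in L^2$ vanishes on $A$, then $\cE(g)\,\E\sigma\ge\ip g1^2$.
\item[(b)] If $\nu\in L^2$ vanishes outside $A$, and $\ip{h}{1-\nu}^2\le M\,\cE(h)$ for all $h\in L^2$, then $\E\sigma\le M$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<p<1$ let $h(x)=\sum_{k\ge0}p^k\Pr(\sigma>k\mid X_0=x)$. This function is bounded, vanishes on $A$, and satisfies $(I-pP)h=1$ outside $A$. Thus $\ip g1=\ip{g}{(I-pP)h}$ for every $g$ vanishing on $A$, including $g=h$. Also $\ip h1\to\E\sigma$ as $p\to1$.

The Cauchy--Schwarz inequality gives $\ip g1^2\le\ip{g}{(I-pP)g}\,\ip h1$, and (a) follows in the limit. For (b), note that $I-pP\succeq p(I-P)$. Hence
\[
 \ip h1^2=\ip{h}{1-\nu}^2\le M\,\cE(h)\le\frac Mp\,\ip h1 .
\]
So $\ip h1\le M/p$, and we let $p\to1$.
\end{proof}

\section{Application to Intermittent Search}\label{sec:lower}

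\subsection{Searching on a torus}

Let $L\ge8$, $\T=(\R/L\Z)^d$, and $n=L^d$. We apply Section~\ref{sec:budget} to $\T$ with the uniform probability measure. The notation $\|\cdot\|_2$ is reserved for Lebesgue measure on Euclidean space.

The searcher starts at a uniformly random point $X_0\in\T$ and moves according to
\[
 X_k=X_{k-1}+\ell_kU_k ,
\]
where each $U_k$ is a uniformly random unit vector. The point $X_0$, the sequence $(\ell_k)_{k\ge1}$, and the vectors $U_1,U_2,\dots$ are mutually independent. If the lengths $\ell_k\ge0$ have an arbitrary joint distribution, we speak of an \emph{oblivious searcher}. If they are independent copies of a variable $\ell$ with mean $m\in(0,\infty)$, we speak of a \emph{random walk}. (A mean of $0$ or $\infty$ gives infinite detection times.)

A \emph{target} is a nonempty compact set $S\subset\R^d$ of diameter at most $L/2$. Its \emph{detection region} is $A=\{x:\operatorname{dist}(x,S)<1\}$. This region has diameter at most $3L/4$, and we also view it as a subset of $\T$. The \emph{detection time} is
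\[
 t(S)=\E\sum_{k=1}^\sigma\ell_k ,
\]
where the sum counts as infinite if $\sigma=\infty$. For a random walk, $t(S)=m\,\E\sigma$ by Wald's identity.

The \emph{shadow} $\Delta(S)$ is the supremum of the $(d-1)$-dimensional volumes of the orthogonal projections of $A$ onto hyperplanes. The (worst-case) \emph{overrun} of a searcher is $\sup_S t(S)\Delta(S)/n$.

Let $U^{(1)}$ be one coordinate of a uniformly random unit vector $U$, and put
\begin{equation}\label{eq:gamma}
 \varphi(x)=\E\cos(xU^{(1)}),\qquad
 \gamma=\int_0^\infty\frac{1-\varphi(x)}{x^2}\,dx=\frac\pi2\,\E|U^{(1)}|,\qquad
 c_d=\frac1{\pi\gamma}.
\end{equation}
Thus $\gamma=1$ for $d=2$, and $\gamma=\pi/4$ for $d=3$. By~\eqref{eq:gamma}, the function
\[
 \kappa(v)=\gamma^{-1}e^{-v}\bigl(1-\varphi(e^v)\bigr)
\]
is a probability density on $\R$. So for every random walk,
\begin{equation}\label{eq:B}
 B(u)=\frac1m\,\E\bigl[\ell\,\kappa(\ln\ell-u)\bigr]
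\end{equation}
is a probability density as well. (Steps of length $0$ contribute nothing.) We call $B$ the walk's \emph{allocation}.

The hard target is the flat disc $S_D=\{(y,0):y\in\R^{d-1},\ |y|\le D/2\}$.

\begin{theorem}\label{thm:lower}
Let $16\le D\le L/2$ and $\Delta=\Delta(S_D)$.
\begin{itemize}
\item[(a)] Consider any random walk, and let $\delta$ be the total variation distance between its allocation and the uniform distribution on $[0,\ln D]$. Then
\[
 t(S_D)\ge c_d\,\frac n\Delta\,\ln^2D\cdot\Bigl(1+\frac34\,\delta^2-O\Bigl(\frac{\ln\ln D}{\ln D}\Bigr)\Bigr).
\]
\item[(b)] Every oblivious searcher satisfies
\[
 t(S_D)\ge\frac{c_d}4\,\frac n\Delta\,\ln^2D\cdot\Bigl(1-O\Bigl(\frac{\ln\ln D}{\ln D}\Bigr)\Bigr).
\]
\end{itemize}
\end{theorem}

The next two subsections prove this theorem.

\subsection{From test functions to detection times}

For a real function $f\in L^2(\R^d)$ and a fixed length $\ell\ge0$, let
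\[
 e_f(\ell)=\tfrac12\,\E\,\|f(\cdot+\ell U)-f\|_2^2 .
\]

\begin{lemma}\label{lem:transfer}
Suppose that $f\ge1$ on the detection region of $S$, and that $\varepsilon:=\|f\|_2/\sqrt n\le1$.
\begin{itemize}
\item[(a)] Every random walk satisfies $t(S)\ge(1-\varepsilon)^2\,nm/\E\,e_f(\ell)$.
\item[(b)] If $e_f(\ell)\le\eta\ell$ for all $\ell\ge0$, then every oblivious searcher satisfies $t(S)\ge(1-\varepsilon)^3\,n/(4\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\T$ define
\[
 \tilde f(x)=\Bigl(\sum_{j\in\Z^d}f(x+Lj)^2\Bigr)^{1/2},\qquad g=1-\min\{1,\tilde f\}.
\]
Then $g$ takes values in $[0,1]$ and vanishes on $A$. Since $\|\tilde f\|=\varepsilon$, we have $\ip g1\ge1-\varepsilon$. By the triangle inequality for square-summable sequences, the energy of $g$ for a step of length $\ell$ is
\begin{equation}\label{eq:periodic}
 \tfrac12\,\E\|g(\cdot+\ell U)-g\|^2\le\tfrac12\,\E\|\tilde f(\cdot+\ell U)-\tilde f\|^2\le e_f(\ell)/n .
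\end{equation}
Averaging over $\ell$ and applying Lemma~\ref{lem:var}(a) proves (a).

For (b), a step of length $\ell$ acts on the character $e^{i\xi\cdot x}$ as multiplication by $\varphi(\ell|\xi|)$. For $d=2$, the function $\varphi$ is the Bessel function $J_0$, whose minimum is $-0.4027\ldots$. For $d>2$ it is an average of dilates of $J_0$, because the projection of $U$ onto a plane is rotation invariant. So we may take $\omega=0.597$ in Theorem~\ref{thm:budget}, and then $4\omega/9>1/4$.

We may assume $t(S)<\infty$. Conditioned on the whole sequence of lengths, the searcher is a chain as in Section~\ref{sec:budget}, and for almost every sequence $\sigma$ is almost surely finite. Theorem~\ref{thm:budget} and~\eqref{eq:periodic} yield
\[
 \frac\eta n\;\E\Bigl[\,\sum_{k=1}^\sigma\ell_k\Bigm|\ell_1,\ell_2,\dots\Bigr]\ge\frac{(1-\varepsilon)^3}4 .
\]
Taking expectations proves (b).
\end{proof}

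\subsection{Every scale has to be paid for}

We now prove Theorem~\ref{thm:lower}. We may assume that $D$ is large, as otherwise the error terms make the statement trivial. Put
\[
 \rho=D/2+1,\qquad W=D/\ln D,\qquad \Lambda=\ln W .
\]
The detection region of $S_D$ lies in the cylinder $\{(y,z):|y|<\rho,\ |z|<1\}$. It also lies in the open ball of radius $\rho$ about the origin and contains that ball's equatorial disc. So $\Delta$ is the volume of a $(d-1)$-dimensional ball of radius $\rho$.

The test function has one weight $w(u)$ for each scale $e^u$.

\begin{lemma}\label{lem:test}
Let $w:[0,\Lambda]\to[0,2]$ be measurable with $\int w\ge\Lambda$, and let $M=\int w-\frac12$. There is a function $f$ with $f\ge1$ on the detection region of $S_D$ such that $\|f\|_2/\sqrt n=O(1/\Lambda)$ and, for all $\ell>0$,
\[
 e_f(\ell)\le\frac{\Delta\,\ell}{c_dM^2}\Bigl(\int_0^\Lambda w(u)^2\kappa(\ln\ell-u)\,du+\frac C\Lambda\Bigr).
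\]
\end{lemma}

\begin{proof}
Define
\[
 F(z)=\int_0^\Lambda w(u)\cos(e^{-u}z)\,du,\qquad f(y,z)=\mathbf 1_{\{|y|\le\rho\}}\,F(z)/M .
\]
For $|z|\le1$ we have $F(z)\ge\int w-\int_0^\infty e^{-2u}du=M$. So $f\ge1$ on the cylinder.

Substituting $s=e^{-u}$ gives $F(z)=\int_{1/W}^1q(s)\cos(sz)\,ds$, where $q(s)=w(-\ln s)/s$. By Plancherel's theorem,
\[
 \|F\|_2^2=\pi\int q^2\le4\pi W
\]
and
\begin{equation}\label{eq:F}
 \tfrac12\,\E\|F(\cdot+\ell U^{(1)})-F\|_2^2
 =\pi\int q(s)^2\bigl(1-\varphi(s\ell)\bigr)\,ds
 =\pi\gamma\,\ell\int_0^\Lambda w(u)^2\kappa(\ln\ell-u)\,du .
\end{equation}
Since $\Delta W=O(n)$ and $M\ge\Lambda-\frac12$, the bound on $\|f\|_2$ follows.

Consider a shift $v=(v',v_d)$ of length $\ell$. The points $y$ for which both $y$ and $y+v'$ have norm at most $\rho$ form a set of volume at most $\Delta$. Those for which exactly one of them does form a set of volume at most $C\Delta\ell/\rho$. Therefore
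\[
 M^2\,\|f(\cdot+v)-f\|_2^2\le\Delta\,\|F(\cdot+v_d)-F\|_2^2+\frac{C\Delta\ell}{\rho}\,\|F\|_2^2 .
\]
Average over $v=\ell U$, and use~\eqref{eq:F} and $W/\rho\le2/\Lambda$.
\end{proof}

For part (b) of Theorem~\ref{thm:lower}, take $w=1$. As $\kappa$ integrates to $1$, the hypothesis of Lemma~\ref{lem:transfer}(b) holds with $\eta=(1+O(1/\Lambda))\,\Delta/(c_d\Lambda^2)$. Since $\Lambda=\ln D-\ln\ln D$, this proves (b).

For part (a) we put more weight on the scales that the walk neglects. Let $\Av$ denote the average over $[0,\Lambda]$, and set
\[
 \theta=\Lambda B,\qquad w=\frac2{1+\theta}.
\]
Because $B$ is a probability density, $\Av\theta\le1$. Jensen's inequality then gives $\Av w\ge1$, so Lemma~\ref{lem:test} applies. Combining it with~\eqref{eq:B} and Lemma~\ref{lem:transfer}(a), we obtain
\begin{equation}\label{eq:ratio}
 t(S_D)\ge\bigl(1-O(1/\Lambda)\bigr)\,c_d\,\frac n\Delta\,\Lambda^2\cdot
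 \frac{\bigl(\Av w-1/(2\Lambda)\bigr)^2}{\Av(w^2\theta)+C/\Lambda}.
\end{equation}
Since $x^2/y\ge2x-y$ for $y>0$, the last fraction is at least $\Av(2w-w^2\theta)-O(1/\Lambda)$. Pointwise,
\[
 2w-w^2\theta=\frac4{(1+\theta)^2}
 =2-\theta+\frac{(1-\theta)^2(2+\theta)}{(1+\theta)^2}
 \ge2-\theta+\frac34\,(1-\theta)_+^2 .
\]
Hence $\Av(2w-w^2\theta)\ge1+\frac34\delta'^2$, where $\delta'=\Av(1-\theta)_+$. This number $\delta'$ is the total variation distance between $B$ and the uniform distribution on $[0,\Lambda]$. So $|\delta-\delta'|\le\ln\ln D/\ln D$. Inserting these bounds in~\eqref{eq:ratio} proves (a), and Theorem~\ref{thm:lower} follows.\qed

\subsection{The inverse-square law is forced}

For a random walk and $\lambda>1$, let
\[
 \sh_\lambda(x)=\frac1m\,\E\bigl[\ell\,\mathbf 1_{\{x\le\ell<\lambda x\}}\bigr]
\]
be the share of time spent on steps with length in $[x,\lambda x)$. Under the inverse-square law on $[1,L]$ this share equals $\ln\lambda/\ln L$ for all $1\le x\le L/\lambda$.

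\begin{theorem}\label{thm:unique}
Consider a sequence of tori with $L\to\infty$, and on each a random walk with overrun at most $(c_d+o(1))\ln^2L$. Then for every fixed $\lambda>1$,
\[
 \frac1{\ln L}\int_1^L\Bigl|\,\sh_\lambda(x)\cdot\frac{\ln L}{\ln\lambda}-1\Bigr|\,\frac{dx}x\ \longrightarrow\ 0 .
\]
\end{theorem}

Theorem~\ref{thm:lower}(a) controls the time shares only after smoothing by $\kappa$. To undo the smoothing we use Wiener's theorem~\cite{Wie}: if the Fourier transform of a function in $L^1(\R)$ has no real zero, then its translates span a dense subspace of $L^1(\R)$. The density $\kappa$ has this property (Claim~\ref{clm:mellin} in the appendix).

\begin{proof}
Let $\beta$ be the probability measure on $\R$ given by $\beta(Y)=\E[\ell\,\mathbf 1_{\{\ln\ell\in Y\}}]/m$. Then $B=\beta*\check\kappa$, where $\check\kappa(u)=\kappa(-u)$. Let $\beta_0$ be the uniform density on $[0,\ln L]$.

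Theorem~\ref{thm:lower}(a) with $D=L/2$ forces $\delta\to0$, so $\|B-\beta_0\|_1\to0$. Also
\[
 \|\beta_0*\check\kappa-\beta_0\|_1\le\int\kappa(v)\min\Bigl\{2,\frac{2|v|}{\ln L}\Bigr\}\,dv\to0 .
\]
Hence $\|(\beta-\beta_0)*\check\kappa\|_1\to0$.

The functions $h\in L^1(\R)$ with $\|(\beta-\beta_0)*h\|_1\to0$ form a translation-invariant subspace. It is closed, because $\beta-\beta_0$ has total variation norm at most $2$. It contains $\check\kappa$, so by Wiener's theorem it is all of $L^1(\R)$.

Take $h=\mathbf 1_{(-\ln\lambda,0]}$. Then $(\beta*h)(u)=\sh_\lambda(e^u)$. The function $\beta_0*h$ equals $\ln\lambda/\ln L$ on $[0,\ln L-\ln\lambda]$ and is at most this value elsewhere. Thus $\int_0^{\ln L}|\sh_\lambda(e^u)-\ln\lambda/\ln L|\,du\to0$, which is the assertion.
\end{proof}

\section{The Cauchy Walk}\label{sec:upper}

\subsection{The upper bound}

As in~\cite{GK21}, the Cauchy walk has step-length density $\zeta\min\{1,\ell^{-2}\}$ on $(0,L/2]$, where $\zeta$ is the normalizing constant. Its mean step length is $m=\zeta\bigl(\frac12+\ln(L/2)\bigr)\le\zeta\ln L$.

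\begin{theorem}\label{thm:upper}
For every target $S$ with shadow $\Delta$, the Cauchy walk satisfies
\[
 t(S)\le c_d\,\frac n\Delta\,\ln L\cdot(\ln R+C),\qquad\text{where }R=1+\Delta^{1/(d-1)}.
\]
\end{theorem}

Since $\Delta\le(3L/4)^{d-1}$, we have $R\le L$. Together with Theorem~\ref{thm:lower} for $D=L/2$, this gives our main result.

\begin{corollary}\label{cor:main}
As $L\to\infty$, the Cauchy walk has overrun $(c_d+o(1))\ln^2L$. Every random walk has overrun at least $(c_d-o(1))\ln^2L$, and every oblivious searcher at least $(c_d/4-o(1))\ln^2L$.
\end{corollary}

\begin{remark}
The corollary is unchanged if the overrun is taken over connected or convex targets only, since $S_D$ is convex. It is also unchanged if each stop costs a constant scanning time. That cannot reduce any detection time, and it multiplies those of the Cauchy walk by $1+O(1/\ln L)$.
\end{remark}

We prove Theorem~\ref{thm:upper} by bounding $t(S)$ in terms of the energy of a density on the detection region, and then choosing a good density.

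\subsection{An energy bound}

For a probability measure $\nu$ on $\R^d$ write $\hat\nu(\xi)=\int e^{-i\xi\cdot x}\,\nu(dx)$. Let $G_\tau$ be the centered Gaussian density on $\R^d$ with covariance $\tau^2I$. Define
\[
 H_\nu(\tau)=\iint G_\tau(x-x')\,\nu(dx)\,\nu(dx'),\qquad
 J(\nu)=\frac1{(2\pi)^d}\int\frac{|\hat\nu(\xi)|^2}{|\xi|}\,d\xi .
\]
The quantity $J(\nu)$ is a Riesz energy~\cite{Lan}. For $s>0$ we have
\begin{equation}\label{eq:gauss}
 \frac1s=\sqrt{\frac2\pi}\int_0^\infty e^{-\tau^2s^2/2}\,d\tau,\qquad
 \frac1{s^2}=\int_0^\infty\tau\,e^{-\tau^2s^2/2}\,d\tau .
\end{equation}
The first identity shows that $J(\nu)=\sqrt{2/\pi}\int_0^\infty H_\nu(\tau)\,d\tau$.

\begin{lemma}\label{lem:energy}
Let $\nu\in L^2(\R^d)$ be a probability density that vanishes outside the detection region of $S$. Then the Cauchy walk satisfies
\[
 \frac{t(S)}{n\ln L}\le\frac{J(\nu)}\gamma
 +C\Bigl(\|\nu\|_2^2+\frac1L\int_0^L\tau H_\nu(\tau)\,d\tau+L^{1-d}\Bigr).
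\]
\end{lemma}

\begin{proof}
Sums over $\xi$ range over the nonzero points of $(2\pi/L)\Z^d$. The operator $I-P$ multiplies $e^{i\xi\cdot x}$ by $\zeta\psi(|\xi|)$, where
\[
 \psi(s)=\int_0^{L/2}\min\{1,\ell^{-2}\}\,\bigl(1-\varphi(s\ell)\bigr)\,d\ell .
\]
The function $n\nu$ on $\T$ has mean $1$ and Fourier coefficients $\hat\nu(\xi)$. By the Cauchy--Schwarz inequality it satisfies the hypothesis of Lemma~\ref{lem:var}(b) with $M=\sum_\xi|\hat\nu(\xi)|^2/(\zeta\psi(|\xi|))$. Using $m\le\zeta\ln L$ and the estimate of $1/\psi$ in Claim~\ref{clm:symbol} in the appendix, we get
\begin{equation}\label{eq:three}
 \frac{t(S)}{\ln L}\le\sum_\xi|\hat\nu(\xi)|^2\Bigl(\frac1{\gamma|\xi|}+C+\frac C{L|\xi|^2}\Bigr).
\end{equation}
By Parseval's identity, $\sum_\xi|\hat\nu(\xi)|^2\le n\|\nu\|_2^2$.

For the other two terms let $Z(\tau)=\sum_\xi|\hat\nu(\xi)|^2e^{-\tau^2|\xi|^2/2}$. Poisson summation gives
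\[
 1+Z(\tau)=n\sum_{j\in\Z^d}\iint G_\tau(x-x'+Lj)\,\nu(dx)\,\nu(dx').
\]
For $j\ne0$ and $x,x'\in A$ we have $|x-x'+Lj|\ge L|j|/4$. Also $G_\tau(y)\le C\tau|y|^{-d-1}$. Hence
\[
 Z(\tau)\le nH_\nu(\tau)+C\qquad(\tau\le L).
\]
For $\tau\ge L$, the bound $|\hat\nu|\le1$ gives $Z(\tau)\le\sum_{j\ne0}e^{-2\pi^2|j|^2\tau^2/L^2}\le C(L/\tau)^{d+1}$. Now~\eqref{eq:gauss} and $d\ge2$ yield
\[
 \sum_\xi\frac{|\hat\nu(\xi)|^2}{|\xi|}\le nJ(\nu)+CL,\qquad
 \sum_\xi\frac{|\hat\nu(\xi)|^2}{|\xi|^2}\le n\int_0^L\tau H_\nu(\tau)\,d\tau+CL^2 .
\]
Insert these bounds in~\eqref{eq:three} and divide by $n=L^d$.
\end{proof}

\subsection{Lifting the shadow}

\begin{lemma}\label{lem:lift}
Let $S$ be finite, and let $Y$ be the projection of its detection region onto a hyperplane. There is a probability density $\nu$ on the detection region whose projection is uniform on $Y$ and which satisfies $\|\nu\|_2^2\le C/|Y|$.
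\end{lemma}

\begin{proof}
Choose coordinates $(y,z)$ in which the hyperplane is $z=0$, and let $(y_i,z_i)$ be the points of $S$. After discarding points we may assume that the $y_i$ are distinct. Then $Y$ is the union of the open unit balls about the $y_i$. Let $Y_i$ be the part of $Y$ whose nearest center is $y_i$. Up to null sets, the $Y_i$ partition $Y$, and $Y_i$ is a convex subset of the unit ball about $y_i$ that contains $y_i$.

For $y\in Y_i$ put $h(y)=\sqrt{1-|y-y_i|^2}$. The chord $|z-z_i|<h(y)$ above $y$ lies in the detection region. Let $\nu(y,z)=1/(2h(y)|Y|)$ on these chords and $0$ elsewhere. The projection of $\nu$ is uniform, and
\[
 \|\nu\|_2^2=\frac1{2|Y|^2}\int_Y\frac{dy}{h(y)} .
\]
Use polar coordinates about $y_i$. Along a ray that leaves $Y_i$ at distance $b\le1$,
\[
 \int_0^b\frac{x^{d-2}\,dx}{\sqrt{1-x^2}}\le b^{d-2}\arcsin b\le\frac{\pi(d-1)}2\int_0^bx^{d-2}\,dx .
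\]
So $\int_{Y_i}dy/h(y)\le C|Y_i|$, and summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The detection region of $S$ is an increasing union of detection regions of finite subsets, and passing to a subset cannot decrease the detection time. The claimed bound is continuous in $\Delta$. It therefore suffices to prove it for finite $S$, with $\Delta$ replaced by the volume $|Y|$ of an arbitrary projection. Write $\Delta=|Y|$ and take $\nu$ from Lemma~\ref{lem:lift}. Then
\begin{equation}\label{eq:H}
 H_\nu(\tau)\le\min\Bigl\{\frac C\Delta,\ \frac1{\sqrt{2\pi}\,\tau\Delta},\ \tau^{-d}\Bigr\}.
\end{equation}
The first bound holds because $H_\nu\le\|\nu\|_2^2$. For the second, bound the factor of $G_\tau$ in the $z$-direction by its maximum, and use that the projection of $\nu$ has density at most $1/\Delta$. The third holds because $G_\tau\le\tau^{-d}$.

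Apply the three bounds on $[0,1]$, $[1,R]$, and $[R,\infty)$, respectively. As $R^{1-d}\le1/\Delta$, this gives
\[
 J(\nu)=\sqrt{\frac2\pi}\int_0^\infty H_\nu(\tau)\,d\tau\le\frac{\ln R}{\pi\Delta}+\frac C\Delta .
\]
The three error terms in Lemma~\ref{lem:energy} are $O(1/\Delta)$, by Lemma~\ref{lem:lift}, by the second bound in~\eqref{eq:H}, and by $\Delta\le L^{d-1}$. Since $c_d=1/(\pi\gamma)$, the theorem follows.
\end{proof}

\section{Targets of Known Shape}\label{sec:shape}

The worst case in Corollary~\ref{cor:main} is a thin target. We now show that the optimality of the Cauchy walk among random walks does not depend on such targets.

Fix a compact convex set $K\subset\R^d$ with the origin in its interior. In this section constants may depend on $K$. Let $J(K)$ be the infimum of $J(\nu)$ over all probability measures $\nu$ on $K$. We consider the targets $rK$ with $\ln L\le r\le L/\ln L$, and put
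\[
 t^*(r)=\frac{J(K)}\gamma\cdot\frac{n\ln L}{r^{d-1}} .
\]

\begin{theorem}\label{thm:shape}
Let $L\to\infty$.
\begin{itemize}
\item[(a)] The Cauchy walk satisfies $t(rK)\le(1+o(1))\,t^*(r)$, uniformly for $r\in[\ln L,L/\ln L]$.
\item[(b)] Let $r$ be chosen from this interval with $\ln r$ uniformly distributed. For every random walk, the mean of $t(rK)/t^*(r)$ is at least $1-o(1)$.
\end{itemize}
\end{theorem}

\begin{remark}
For $d=2$ we have $J(\nu)=\frac1{2\pi}\iint|x-x'|^{-1}\nu(dx)\nu(dx')$. On the unit disc the minimum of this double integral is $\pi/2$, the classical energy of a charged conducting disc~\cite{Lan}. So $J(K)=1/4$, and $t^*=n\ln n/(4D)$ for a round target of diameter $D$.
\end{remark}

\begin{proof}
(a) Fix $\eta>0$. There is a bounded probability density $\nu$ on $K$ with $J(\nu)\le(1+\eta)J(K)$. To get one, shrink a nearly optimal measure by a factor $1-\epsilon$ and convolve it with the uniform density on $\epsilon K$. The first operation multiplies $J$ by $(1-\epsilon)^{1-d}$, and the second does not increase it.

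Let $\nu_r=r^{-d}\nu(\cdot/r)$. Then $J(\nu_r)=r^{1-d}J(\nu)$. With constants depending on $\nu$, we also have $\|\nu_r\|_2^2=O(r^{-d})$ and $H_{\nu_r}(\tau)=O(\min\{r^{-d},\tau^{-d}\})$. The error terms in Lemma~\ref{lem:energy} therefore sum to
\[
 r^{1-d}\cdot O\Bigl(\frac1r+\frac rL\Bigl(1+\ln\frac Lr\Bigr)\Bigr)=o(r^{1-d}).
\]
As $\eta$ is arbitrary, (a) follows.

(b) Fix $\eta>0$. By Claim~\ref{clm:dual} in the appendix there is a real $f\in L^2(\R^d)$ with $f\ge1$ on $K$ and
\[
 Q(f):=\frac1{(2\pi)^d}\int|\xi|\,|\hat f(\xi)|^2\,d\xi\le\frac{1+\eta}{J(K)} .
\]
By Plancherel's theorem, $e_f(x)=(2\pi)^{-d}\int|\hat f(\xi)|^2(1-\varphi(x|\xi|))\,d\xi$. So~\eqref{eq:gamma} gives
\begin{equation}\label{eq:sizes}
 \int_0^\infty e_f(\ell/s)\,ds=\ell\int_0^\infty\frac{e_f(x)}{x^2}\,dx=\gamma\,Q(f)\,\ell .
\end{equation}
Thus a unit of travel time has the same total value, summed over all target sizes, whatever step length it is spent on.

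Choose $c$ so that $cK$ contains the unit ball. The detection region of $rK$ lies in $(r+c)K$. We apply Lemma~\ref{lem:transfer}(a) to $f_r=f(\cdot/(r+c))$. Here $\|f_r\|_2/\sqrt n=o(1)$ and $e_{f_r}(\ell)=(r+c)^de_f(\ell/(r+c))$. Hence, uniformly in $r$ and in the walk,
\[
 \frac{t^*(r)}{t(rK)}\le(1+o(1))\,\frac{J(K)\ln L}{\gamma m}\cdot r\,\E\,e_f\Bigl(\frac\ell{r+c}\Bigr).
\]
The density of $r$ is $(1+o(1))/(r\ln L)$. By~\eqref{eq:sizes}, the mean of the left-hand side is at most $(1+o(1))J(K)Q(f)\le1+\eta+o(1)$. Jensen's inequality completes the proof.
\end{proof}

\section{Conclusion}

We determined the optimal overrun of intermittent random search, with its leading constant, in every dimension $d\ge2$. In the model of Guinard and Korman this settles the optimality of the inverse-square law. It is asymptotically optimal among all step-length distributions, and every other optimal distribution agrees with it at almost all scales.

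For oblivious searchers the order $\log^2n$ is settled too, but we only know that the best constant lies between $c_d/4$ and $c_d$. Our method also does not cover a searcher that cannot steer but chooses each length after seeing the earlier directions, because the conditioning in Lemma~\ref{lem:transfer} then fails. We do not know whether such a searcher can achieve overrun $o(\log^2n)$.

\begin{thebibliography}{99}

\bibitem{AF} D.~Aldous and J.~A. Fill. \emph{Reversible Markov Chains and Random Walks on Graphs}. Unfinished monograph, 2002.

\bibitem{Ben} O.~B\'enichou, C.~Loverdo, M.~Moreau, and R.~Voituriez. Intermittent search strategies. \emph{Rev. Mod. Phys.} 83, 2011.

\bibitem{Bul} S.~V. Buldyrev et al. Comment on ``Inverse square L\'evy walks are not optimal search strategies for $d\ge2$''. \emph{Phys. Rev. Lett.} 126:048901, 2021.

\bibitem{Cam} D.~Campos, F.~Bartumeus, E.~P. Raposo, and V.~M\'endez. First-passage times in multi-scale random walks: the impact of movement scales on search efficiency. arXiv:1508.04268, 2015.

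\bibitem{Car} L.~G.~P. Caram\^es et al. L\'evy walkers inside spherical shells with absorbing boundaries: Towards settling the optimal L\'evy walk strategy for random searches. arXiv:2601.10731.

\bibitem{DW} M.~Dietzfelbinger and P.~Woelfel. Tight lower bounds for greedy routing in higher-dimensional small-world grids. arXiv:1305.1295, 2013.

\bibitem{Fill} J.~A. Fill. Eigenvalue bounds on convergence to stationarity for nonreversible Markov chains, with an application to the exclusion process. \emph{Ann. Appl. Probab.} 1, 1991.

\bibitem{GK20} B.~Guinard and A.~Korman. Tight bounds for the cover times of random walks with heterogeneous step lengths. In \emph{Proc. STACS}, 2020. arXiv:2002.05443.

\bibitem{GK21} B.~Guinard and A.~Korman. Intermittent inverse-square L\'evy walks are optimal for finding targets of all sizes. \emph{Science Advances} 7, 2021. arXiv:2003.13041.

\bibitem{Lan} N.~S. Landkof. \emph{Foundations of Modern Potential Theory}. Springer, 1972.

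\bibitem{Lev} N.~Levernier, J.~Textor, O.~B\'enichou, and R.~Voituriez. Inverse square L\'evy walks are not optimal search strategies for $d\ge2$. \emph{Phys. Rev. Lett.} 124, 2020.

\bibitem{Lom} M.~A. Lomholt, T.~Koren, R.~Metzler, and J.~Klafter. L\'evy strategies in intermittent search processes are advantageous. \emph{Proc. Natl. Acad. Sci. USA} 105, 2008.

\bibitem{SNK} M.~Stromieri, E.~Natale, and A.~Korman. Intermittent Cauchy walks enable optimal 3D search across target shapes and sizes. arXiv:2603.10655, 2026.

\bibitem{Tzo} J.~C. Tzou and L.~Tzou. A counterexample to the L\'evy flight foraging hypothesis in the narrow capture framework. arXiv:2302.13976, 2023.

\bibitem{Vis} G.~M. Viswanathan, S.~V. Buldyrev, S.~Havlin, M.~G.~E. da~Luz, E.~P. Raposo, and H.~E. Stanley. Optimizing the success of random searches. \emph{Nature} 401, 1999.

\bibitem{Wie} N.~Wiener. Tauberian theorems. \emph{Ann. of Math.} 33, 1932.

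\end{thebibliography}

\appendix
\section{Deferred Proofs}

\begin{claim}\label{clm:mellin}
The Fourier transform of $\kappa$ has no real zero.
\end{claim}

\begin{proof}
Let $y\in\R$ and $\alpha=1+iy$. Substituting $x=e^v$ and then rescaling by $|U^{(1)}|$ gives
\[
 \gamma\int\kappa(v)e^{-iyv}\,dv=\int_0^\infty\frac{1-\varphi(x)}{x^{1+\alpha}}\,dx
 =\E|U^{(1)}|^\alpha\cdot\int_0^\infty\frac{1-\cos x}{x^{1+\alpha}}\,dx .
\]
For $0<\operatorname{Re}\alpha<2$ the two factors are the standard integrals
\[
 \frac{\Gamma(d/2)\,\Gamma((1+\alpha)/2)}{\sqrt\pi\,\Gamma((d+\alpha)/2)}
 \qquad\text{and}\qquad
 \frac{\pi}{2\,\Gamma(1+\alpha)\sin(\pi\alpha/2)} .
\]
Neither vanishes, since $\Gamma$ has no zeros or poles in the right half-plane.
\end{proof}

\begin{claim}\label{clm:symbol}
For $s\ge2\pi/L$, the function $\psi$ from the proof of Lemma~\ref{lem:energy} satisfies
\[
 \frac1{\psi(s)}\le\frac1{\gamma s}+C+\frac C{Ls^2}.
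\]
\end{claim}

\begin{proof}
Suppose first that $s\le1$. Keeping only the lengths $\ell\ge1$, we have
\[
 \psi(s)\ge s\int_s^{sL/2}\frac{1-\varphi(x)}{x^2}\,dx .
\]
The range of integration contains $[1,\pi]$, so $\psi(s)\ge cs$. Since $1-\varphi(x)\le\min\{x^2/2,2\}$, we also have $\psi(s)\ge\gamma s-s^2/2-4/L$. Hence
\[
 \frac1{\psi(s)}-\frac1{\gamma s}=\frac{\gamma s-\psi(s)}{\gamma s\,\psi(s)}\le\frac{s^2/2+4/L}{c\gamma s^2}.
\]
If $s\ge1$, we keep only the lengths $\ell\le1$ and get
\[
 \psi(s)\ge\E\Bigl[1-\frac{\sin(sU^{(1)})}{sU^{(1)}}\Bigr]
 \ge\Pr\bigl(|U^{(1)}|\ge\tfrac12\bigr)\Bigl(1-\sup_{x\ge1/2}\frac{\sin x}x\Bigr)\ge c .\qedhere
\]
\end{proof}

The last claim is the usual duality between energy and capacity~\cite{Lan}, in the form needed in Section~\ref{sec:shape}.

\begin{claim}\label{clm:dual}
We have $0<J(K)<\infty$. For every $\eta>0$ there is a real $f\in L^2(\R^d)$ with $f\ge1$ on $K$ and $Q(f)\le(1+\eta)/J(K)$.
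\end{claim}

\begin{proof}
The uniform density on $K$ has finite energy because $d\ge2$. For $j\ge2$ define the real, even, continuous kernel
\[
 V_j(x)=\frac1{(2\pi)^d}\int_{1/j\le|\xi|\le j}\frac{e^{i\xi\cdot x}}{|\xi|}\,d\xi ,
\]
and let $J^{(j)}(\nu)=\iint V_j(x-x')\,\nu(dx)\,\nu(dx')$. These functionals are weakly continuous and increase to $J$. Let $\nu_j$ minimize $J^{(j)}$ among probability measures on $K$, and let $I_j$ be the minimum. The sequence $I_j$ is nondecreasing and at most $J(K)$.

If $\nu$ is a weak subsequential limit of the $\nu_j$, then $J^{(i)}(\nu)\le\lim_jI_j$ for every $i$. So $J(K)\le J(\nu)\le\lim_jI_j$. It follows that $I_j\to J(K)=J(\nu)$, and this value is positive because $\hat\nu$ is continuous with $\hat\nu(0)=1$.

For $x\in K$, let $\delta_x$ be the point mass at $x$. The right derivative of $J^{(j)}((1-s)\nu_j+s\delta_x)$ at $s=0$ is nonnegative, which says that $(V_j*\nu_j)(x)\ge I_j$. So $f=(V_j*\nu_j)/I_j$ is at least $1$ on $K$. Its Fourier transform is $\hat\nu_j(\xi)/(I_j|\xi|)$ for $1/j\le|\xi|\le j$ and zero elsewhere. Hence $f\in L^2$ and $Q(f)=1/I_j$. Taking $j$ large proves the claim.
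\end{proof}

\end{document}
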